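\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
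\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Fusion categories whose dimension divides a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complex fusion categories whose global dimension is
irrational and divides a prime $p$. Up to Galois conjugation there are
exactly two for each $p\ge5$: the even parts of the categories of type
$A_{p-1}$ and $D_{p+1}$. No pivotal structure is assumed.
We also show that a formal codegree which is not prime to $p$ is divisible
by $\sqrt p$. This proves two conjectures of Meng, Schopieray and Yu.
For pseudo-unitary categories with a quadratic dimension of odd norm, we
prove that the dimension is at most the fifth power of its conjugate, and
we recognize near-group and Haagerup--Izumi dimensions from their norms.
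\end{abstract}

\maketitle

\section{Introduction}

The global dimension $D$ of a fusion category is a totally positive
cyclotomic integer which plays the role of the order of a finite group.
Little is known about the numbers which occur, or about what they say about
the category. For instance, it is an open question whether they form a
discrete set (see \cite{ENO} and \cite{O4}).

The first case to consider is that of a prime. A fusion category of prime
Frobenius--Perron dimension is pointed (\cite{ENO}, 8.30). The global
dimension is harder to use. After partial results in \cite{S1} and
\cite{Yu}, Meng, Schopieray and Yu proved in \cite{MSY} that $D=p$ forces
the category to be pointed or to be the product of the Fibonacci category
with its Galois conjugate. But $D$ is an algebraic integer, and $p$ has many
irrational divisors. Two sequences of examples come from quantum
$\mathfrak{sl}_2$, namely the even parts $\CT_p$ and $\CB_p$ of the
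categories of type $A_{p-1}$ and $D_{p+1}$. Conjecture 6.4 of \cite{MSY}
says that there are no others. The closest known characterization of $\CT_p$
is the one of Ng, Wang and Zhang \cite{NWZ}, which starts from a modular
category with a transitive Galois action.

Here, we prove this conjecture (Theorem \ref{main}): a fusion category whose
global dimension is irrational and divides $p$ is a Galois conjugate of
$\CT_p$ or of $\CB_p$. So a condition on one number produces the fusion
rules, a spherical structure and a braiding. We also prove Conjecture 6.3 of
\cite{MSY} in a sharper form (Theorem \ref{half}): the $p$-adic valuation of
a formal codegree is either at least $1$ or of the form $1-1/e$. It was known
that, among the primes dividing a codegree, at least one has valuation
at least $1/2$ (see \cite{S1}).

The starting point is the equation $\sum_E \dim E/f_E=1$ for the formal
codegrees $f_E$. We read it as an Egyptian fraction, both in $\mathbb{R}$ and
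modulo $p$. The Galois symmetry of the modular data of the center shows that
only one Galois orbit of its terms is irrational. For this we extend an
estimate of Schopieray \cite{S2} to all codegrees at once, and combine it
with the use of Gaussian periods and of the sphericalization in \cite{MSY}.
Congruences, in the spirit of Brauer's blocks of defect one, then determine
the Grothendieck ring as a lattice with a quadratic form. The simple objects
are its vectors of length one.

In Section \ref{quad} we apply the same tools to pseudo-unitary categories
for which $D$ is quadratic and has odd norm. This class contains the Haagerup
categories. We prove that $D\le D'^{\,5}$ for the conjugate $D'$ of $D$, which
answers the question on discreteness within this class. We also determine
what happens when the norm is $p^2m$ with $m$ square-free. This is a large
part of Conjecture 6.1 of \cite{MSY}, but not all of it (see Remark
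\ref{short}). Section \ref{open} lists some open questions, and the appendix
contains an estimate for Gaussian periods.

\section{Formal codegrees}

\subsection{Definition}

Let $\CC$ be a fusion category over $\Cz$, let $\Gr(\CC)$ be its Grothendieck
ring and $D=\dim\CC$. Divisibility always refers to the ring of all algebraic
integers. We call $\CC$ {\bf pseudo-unitary} if $D=\FP(\CC)$; it then has a
spherical structure with positive dimensions (\cite{ENO}, 8.23), and we use
this one.

Since $\CC$ need not be pivotal, we work with its sphericalization
$\tilde\CC$ (\cite{EGNO}, 7.21). This is a spherical category of dimension
$2D$. Each simple object $X$ of $\CC$ has two lifts $X^\pm$, of opposite
dimensions, which are exchanged by tensoring with $\delta=\one^-$.

\begin{defi}
The {\bf two rings} of $\CC$ are $R^\pm:=\Gr(\tilde\CC)/(\delta\mp1)$.
\end{defi}

So $R^+=\Gr(\CC)$, whereas $R^-$ may have negative structure constants.
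Let $R$ be one of the two rings. The $X^+$ form a $\Zz$-basis $B$ of $R$.
Duality gives an anti-involution $*$, and the coefficient of $1$ is a trace
$\tau$ such that $B$ is orthonormal for $\tau(xy^*)$. In particular, the
lattice $R$ is self-dual with respect to $\tau$.

\begin{defi}
Let $E$ be an irreducible complex representation of $R$ with character
$\chi_E$. The central element $\alpha_E:=\sum_{b\in B}\chi_E(b^*)\,b$ acts by
zero on the other irreducible representations, and by a scalar $f_E$ on $E$.
This scalar is the {\bf formal codegree} of $E$. We write $F_E$ for the field
generated by the values of $\chi_E$.
\end{defi}

The orthogonality relations give
\begin{equation}\label{egypt}
\tau=\sum_E\frac{\chi_E}{f_E},\qquad\text{and so}\qquad
\sum_E\frac{\dim E}{f_E}=1 .
\end{equation}
The irreducible representations of $\Gr(\tilde\CC)$ are those of $R^+$ and
those of $R^-$, and there they have codegree $2f_E$. Hence the following
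known facts apply to both rings.
\begin{enumerate}[(a)]
\item The field $F_E$ is abelian over $\Qz$ (\cite{ENO}, 8.51).
\item The number $f_E\in F_E$ is a totally positive algebraic integer which
divides $D$ (\cite{O3}, 2.12 and 2.14).
\item The ideal $(f_E)$ is Galois invariant (\cite{O2}, 1.2). So the valuation
$v_p(f_E)$, normalized by $v_p(p)=1$, does not depend on the choice of a
prime above $p$.
\end{enumerate}
Each of the two rings has a {\bf distinguished character} $\varphi$. For
$R^+$ it is $\FP$, with codegree $\FP(\CC)$, and for $R^-$ it is the dimension
in $\tilde\CC$, with codegree $D$. In both cases $\varphi$ is totally real and
vanishes on no element of $B$.

\subsection{The different}

The next lemma is a standard argument for symmetric orders.

\begin{lem}\label{different}
The different of $F_E$ divides $f_E$.
\end{lem}

\begin{proof}
Let $x$ lie in the inverse different. Then
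\[ \sum_{b\in B}\Tr_{F_E/\Qz}\bigl(x\chi_E(b^*)\bigr)\,b
   =\sum_{\sigma:F_E\to\Cz}\sigma(x)\,\alpha_{\sigma E} \]
lies in $R$ and acts on $E$ by $xf_E$. So $xf_E$ is an algebraic integer.
\end{proof}

\begin{thm}\label{half}
Let $f=f_E$ be a formal codegree of a fusion category, and let $e$ be the
ramification index of the prime $p$ in $F_E$. If $v_p(f)<1$, then $p\nmid e$
and $v_p(f)=1-1/e$. In particular, if $p$ divides the norm of $f$, then its
exponent in this norm is at least $\frac12[\Qz(f):\Qz]$. The same holds for
the global dimension.
\end{thm}

\begin{proof}
The valuation of the different is $1-1/e$ if $p\nmid e$, and at least $1$
otherwise. Now use Lemma \ref{different} and $v_p(f)\in\frac1e\Zz$.
By (c), the exponent of $p$ in the norm is $[\Qz(f):\Qz]\,v_p(f)$.
The global dimension is a codegree of $R^-$.
\end{proof}

We write $\zeta_n$ for a primitive $n$-th root of unity.

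\begin{lem}\label{field}
Assume that $f_E$ divides the prime $p$. Then $F_E\subseteq\Qz(\zeta_p)$ if
$p$ is odd, and $F_E\subseteq\Qz(\zeta_4)$ if $p=2$.
\end{lem}

\begin{proof}
The field $F_E$ is abelian, and unramified at all other primes by Lemma
\ref{different}. If the assertion were false, it would contain the subfield
of degree $p$ of $\Qz(\zeta_{p^2})$ for odd $p$, or one of
$\Qz(\sqrt{\pm2})$ for $p=2$. Their differents have valuation
$2(p-1)/p>1$ and $3/2$.
\end{proof}

\subsection{The modular data of the center}\label{center}

Let $\CD$ be a spherical fusion category and $F:\CZ(\CD)\to\CD$ the forgetful
functor. Let $S$ be the $S$-matrix of $\CZ(\CD)$ divided by $\dim\CD$, let
$T=\diag(\theta_Y)$ be the matrix of twists and $N$ its order. They act on a
space with orthonormal basis $e_Y$, indexed by the simple objects. Put
\[ \fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
   \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
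   h_b=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix},\quad
   \sigma_b:\zeta_N\mapsto\zeta_N^b \]
for $b\in(\Zz/N\Zz)^\times$. We use the following results.
\begin{enumerate}
\item The assignment $\fs\mapsto S$, $\ft\mapsto T$ is a unitary
representation $\rho$ of $\SL_2(\Zz/N\Zz)$ with entries in $\Qz(\zeta_N)$
(\cite{NS2}, 6.7 and 7.1).
\item The matrix $G_b:=\rho(h_b)$ is a signed permutation matrix, and
$\sigma_b(S)=G_bS=SG_b^{-1}$ (\cite{DLN}, Section 4).
\item The simple objects $Y$ with $\one\subseteq F(Y)$ are objects $A_E$
indexed by the irreducible representations $E$ of $\Gr(\CD)$. We have
$[F(A_E):\one]=\dim E$, $\theta_{A_E}=1$ and
\[ S_{A_E,Y}=\omega_E(F(Y))/f_E , \]
where $\omega_E(x)$ is the scalar by which a central element $x$ acts on $E$
(\cite{O3}, Section 2). In particular $S_{A_E,\one}=1/f_E$ and
$\dim A_E=\dim\CD/f_E$.
\item The primes dividing $N$ are those which divide the norm of $\dim\CD$
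(\cite{BNRW}, 3.9).
\end{enumerate}
We write $A_\sigma$ for the object $A_E$ with $E=\sigma\circ\dim$. By (3), its
column in $S$ is the image under $\sigma$ of the column of $\one$. For a unit
$a$, multiplication of matrices gives
\begin{equation}\label{bruhat}
\fs\,\ft^a\fs=\ft^{-1/a}\,\fs\,h_a\,\ft^{-1/a}.
\end{equation}
The group $\SL_2(\Zz/N\Zz)$ is the product of its components at the primes
$\ell\mid N$, and $g_\ell$ denotes the component of an element $g$. The
following estimate is due to Schopieray (\cite{S2}, Section 4). We give a
short proof of the case we need.

\begin{lem}\label{estimate}
Let $\ff$ be a square-free divisor of $N$. Assume that for each prime
$\ell\mid\ff$, the vector $w$ is fixed by $\ft_\ell$ and transforms under the
$(h_b)_\ell$ by a nontrivial character. Then
\[ \sum_{Y:\ \gcd(\operatorname{ord}\theta_Y,\,\ff)=1}|(Sw)_Y|^2
   \le\frac{\|w\|^2}{\ff}. \]
\end{lem}

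\begin{proof}
Let $P_\ell$ be the projection onto the vectors fixed by $\ft_\ell$. The left
side is $\|\prod_{\ell\mid\ff}P_\ell\,Sw\|^2$. Operators belonging to
different primes commute, so it suffices to treat the group
$\SL_2(\Zz/\ell^k\Zz)$. Let $\chi$ be the character. Then
\[ \|P_\ell\,\rho(\fs)w\|^2=\ell^{-k}\sum_{a\bmod\ell^k}
   \langle\rho(\fs^{-1}\ft^a\fs)w,w\rangle . \]
For a unit $a$ the summand is $\chi(-a)\langle\rho(\fs)w,w\rangle$ by
\eqref{bruhat}, so these summands add up to zero. Each of the other
$\ell^{k-1}$ summands has absolute value at most $\|w\|^2$.
\end{proof}

Let $\nu_m(X)$ be the $m$-th Frobenius--Schur indicator, that is, the trace of
the rotation on $\Hom(\one,X^{\otimes m})$. For modular data, relations of the
next kind go back to Coste and Gannon \cite{CG}.

\begin{lem}\label{indicator}
Let $m$ be prime to $N$ and $\sigma=\sigma_m^{-1}$. Then
$F(A_\sigma)=\sum_X\nu_m(X)\,X$, and this element acts on $E$ by
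$f_E/\sigma(f_E)$. In particular all $\nu_m(X)$ are nonnegative integers, and
for $m=2$ we get the sum of all self-dual simple objects.
\end{lem}

\begin{proof}
By \eqref{egypt} and (3) we have
$[F(Y):X]=\sum_E\chi_E(X^*)S_{A_E,Y}$ for all $Y$. The formula
$\nu_m(X)=\sum_Y[F(Y):X]\,\theta_Y^m\,S_{Y,\one}$ (\cite{NS1}, 4.1) thus becomes
\[ \nu_m(X)=\sum_E\chi_E(X^*)\,(ST^mS)_{A_E,\one}. \]
By \eqref{bruhat} and (2), the last entry is
$\sigma(S_{A_E,\one})=S_{A_E,A_\sigma}$. Hence $\nu_m(X)=[F(A_\sigma):X]$, and
$\omega_E(F(A_\sigma))=f_E\,\sigma(1/f_E)$. Finally, $\nu_2(X)=\pm1$ if $X$ is
self-dual, and $\nu_2(X)=0$ otherwise.
\end{proof}

\section{Dimensions dividing a prime}

\begin{exm}\label{examples}
Let $p\ge5$, and let $V_0,\dots,V_k$ be the simple objects of the unitary
category $\CC(\mathfrak{sl}_2,k)$. Its adjoint subcategory
$\CC(\mathfrak{sl}_2,k)_{\rm ad}$ consists of the $V_i$ with $i$ even. Put
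$\CT_p:=\CC(\mathfrak{sl}_2,p-2)_{\rm ad}$, and let $\CB_p$ be the category of
modules over the algebra $V_0\oplus V_{2p-2}$ in
$\CC(\mathfrak{sl}_2,2p-2)_{\rm ad}$. Their ranks are $(p-1)/2$ and $(p+3)/2$,
and
\[ \dim\CT_p=\frac{p}{2-2\cos(2\pi/p)},\qquad
   \dim\CB_p=\frac{p}{2-2\cos(\pi/p)} . \]
Both numbers have degree $d=(p-1)/2$ and divide $p$. Their norms are $p^{d-1}$
and $p^d$. The category $\CT_5$ is the Fibonacci category $\Fib$, and $\CB_5$
has the fusion rules of $\Fib\boxtimes\Fib$.
\end{exm}

In this section, except in Lemma \ref{rational}, we assume that $D$ is
irrational and divides $p$. Then $\FP(\CC)$ is irrational too, since
otherwise it would equal $D$ (\cite{ENO}, 8.24). So in both rings the
distinguished character $\varphi$ has an irrational codegree $f$. By Lemma
\ref{field}, all character fields lie in $\Qz(\zeta_p)$ and $p\ge5$.

Let $L\subseteq\Qz(\zeta_p)$ have degree $d$. Its {\bf Gaussian periods}
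$\eta_1,\dots,\eta_d$ are the conjugates of $\Tr_{\Qz(\zeta_p)/L}(\zeta_p)$.
They form a $\Zz$-basis of $\CO_L$, and their sum is $-1$. For
$x=\sum c_i\eta_i$ put $V(x):=\sum_{i<j}(c_i-c_j)^2$. Then
\begin{equation}\label{periods}
\Tr_{L/\Qz}(x\bar x)=\sum_ic_i^2+\frac{p-1}{d}\,V(x).
\end{equation}
If $x\in\CO_L$ is irrational, then $V(x)\ge d-1$. Equality holds only if
$x=t\pm\eta_i$ with $t\in\Zz$. Indeed, if $k$ of the $c_i$ are maximal, then
at least $k(d-k)$ of the differences are nonzero (compare \cite{MSY}, 3.1).

\subsection{The irrational codegrees}

\begin{prop}\label{irrational}
Let $R$ be one of the two rings and $K:=\Qz(f)$. Then $\varphi$ has values in
$K$, and $y:=p/f$ has the form $t\pm\eta$, where $t\in\Zz$ and $\eta$ is a
Gaussian period of $K$. Every irreducible representation of $R$ which is not
conjugate to $\varphi$ has codegree $p$.
\end{prop}

\begin{proof}
We apply \ref{center} to $\CD=\tilde\CC$. Its center contains an invertible
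object $z$ of order two with $F(z)=\delta$ and $\dim z=\theta_z=-1$. There are
signs $\lambda_Y$ such that
\[ S_{zY,Z}=\lambda_ZS_{Y,Z},\qquad \lambda_{zY}=\lambda_Y,\qquad
   \theta_{zY}=\pm\theta_Y \]
(\cite{MSY}, Sections 2 and 4). By (3), $\lambda_{A_E}$ is the scalar by which
$\delta$ acts on $E$.

Put $x:=e_\one\pm e_z$ for $R=R^\pm$. For each irreducible representation $E$
of $R$, the vector $Sx$ has the coordinate $1/f_E$ at $A_E$ and the coordinate
$-1/f_E$ at $zA_E$. All these objects are distinct, because the $A_E$ have
positive and the $zA_E$ negative dimension. Their twists are $\pm1$.

We have $p\mid N$, since $f$ is an irrational element of
$\Qz(\zeta_p)\cap\Qz(\zeta_N)$. Let $\Gamma$ be the component of
$(\Zz/N\Zz)^\times$ at $p$; it is cyclic. For $b\in\Gamma$ put
$x_b:=G_b^{-1}x$, so that $Sx_b=\sigma_b(Sx)$. If
$G_b^{-1}e_\one=\pm e_Y$, then $G_b^{-1}e_z=\pm e_{zY}$ with the same sign, by
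the formula for $S_{zY,Z}$. So any two of the $x_b$ are orthogonal or equal up
to a sign. This sign is $+$, because $f$ is totally positive. Thus $\Gamma$
permutes a set of $n$ orthogonal vectors of squared length $2$ transitively.
The stabilizer fixes every $f_E$, so the degree of every $f_E$ divides $n$.

Let $\chi\ne1$ be a character of $\Gamma$ with $\chi^n=1$. The vector
$|\Gamma|^{-1}\sum_b\bar\chi(b)x_b$ has squared length $2/n$ and is fixed by
$\ft_p$. Lemma \ref{estimate} gives
\begin{equation}\label{allcodegrees}
\sum_E\Bigl|\frac1{|\Gamma|}\sum_{b\in\Gamma}\bar\chi(b)\,\sigma_b(1/f_E)\Bigr|^2
\le\frac1{pn}.
\end{equation}
Let $d=[K:\Qz]$, write $y=\sum c_i\eta_i$, and let $\chi^d=1$. We index the
periods by the Galois group of $K$ and put $\beta_\chi:=\sum_ic_i\chi(i)$.
A Gauss sum has absolute value $\sqrt p$, so each conjugate of $\varphi$
contributes $|\beta_\chi|^2/(pd^2)$ to \eqref{allcodegrees}. If there are $o$
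such conjugates, then $o\ge d$, $n\ge d$, and therefore
\[ |\beta_\chi|^2\le\frac{d^2}{on}\le1 . \]
On the other hand, the sum of the $d-1$ numbers $|\beta_\chi|^2$ is
$V(y)\ge d-1$. So equality holds everywhere. This means that $o=n=d$ and
$y=t\pm\eta$, and that no other $E$ contributes to \eqref{allcodegrees} for
any $\chi$. The codegree of such an $E$ lies in $K$, so it is rational. It
divides $p$, and it is not $1$ by \eqref{egypt}.
\end{proof}

\subsection{The rational codegrees}

We state the next lemma in a form which we can use again in Section
\ref{quad}.

\begin{lem}\label{rational}
Let $R$ be one of the two rings of an arbitrary fusion category and $p$ an odd
prime. Assume that $p$ is totally ramified in the field $K$ of values of
$\varphi$, and that $y:=p/f$ is integral at $p$. Assume also that there are
irreducible representations not conjugate to $\varphi$, and that all of them
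have codegree $p$. Then these are the conjugates of one homomorphism
$\psi:R\to L$, where $L\subseteq\Qz(\zeta_p)$ has degree $e=p-\Tr_{K/\Qz}(y)$.
Moreover, $\varphi$ and $\psi$ are congruent modulo a prime above $p$.
\end{lem}

\begin{proof}
Let $e$ be the sum of the dimensions of the other representations, and write
$\sum'$ for sums over them. By \eqref{egypt},
\begin{equation}\label{trace}
p\,\tau(x)=\Tr(y\varphi(x))+{\sum}'\chi_E(x),\qquad \Tr(y)=p-e,\qquad 0<e<p .
\end{equation}
Choose one such $E$. By Lemma \ref{field}, $L:=F_E$ lies in $\Qz(\zeta_p)$.
Let $W$ be the ring of integers of a finite unramified extension of $\Qz_p$
such that the simple factor of $R\otimes\Qz$ belonging to $E$ becomes a matrix
algebra $M_k(L')$ over the field $L':=L\otimes W$. Put $R_W:=R\otimes W$.

Let $i\in R_W$ be an idempotent with $\varphi(i)=1$. By \eqref{trace},
$p\,\tau(i)$ is the sum of $p-e$ and the ranks of $i$ on the other
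representations. This is an integer between $p-e$ and $p$, and it is divisible
by $p$. So it equals $p$, and $i=1$. Hence $R_W$ is a local ring. Its radical
$J$ is the kernel of the reduction of $\varphi$, and $R_W=W+J$.

The ring $R_W$ preserves a lattice in $L'^{\,k}$, and $J$ acts nilpotently on
its reduction. Choose a basis of this lattice for which $J$ becomes strictly
upper triangular after reduction. Let $e_{11}\in M_k(L')$ be the first matrix
unit, and $\iota$ the central idempotent belonging to $K$. For $x\in J$, both
$p\,\tau(e_{11}x)$ and $p\,\tau(\iota x)$ are traces to $W$ of elements of
positive valuation, so they lie in $pW$. Therefore the element
\[ g:=e_{11}-\frac{[L:\Qz]}{p-e}\,\iota \]
satisfies $\tau(gJ)\subseteq W$. It also satisfies $\tau(g)=0$. As $R_W$ is
self-dual, we get $g\in R_W$. But $\varphi(g)$ is a unit, so $g$ is
invertible. Thus $k=1$ and there are no further simple factors. The congruence
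holds because $R_W$ is local.
\end{proof}

\subsection{The fusion rules}

\begin{prop}\label{rings}
Let $R$ be one of the two rings. Then $K=\Qz(\zeta_p+\zeta_p^{-1})$, and for a
suitable choice of $\zeta_p$ one of the following holds.
\begin{enumerate}[\rm(i)]
\item $y=2-\zeta_p-\zeta_p^{-1}$, $R=\CO_K$ and $p\,\tau(a)=\Tr(ya)$.
\item $y=2+\zeta_p+\zeta_p^{-1}$, the ring $R$ consists of the pairs
$(a,b)\in\CO_K\times\CO_L$ which are congruent modulo $1-\zeta_p$, where $L$
is the quadratic subfield of $\Qz(\zeta_p)$, and
$p\,\tau(a,b)=\Tr(ya)+\Tr(b)$.
\end{enumerate}
In both cases $*$ is complex conjugation.
\end{prop}

\begin{proof}
Let $n=[K:\Qz]$ and $h=(p-1)/n$. Then $h$ is even, as $K$ is real. Let $\fp$
be the prime of $K$ above $p$, and put $e=p-\Tr(y)$. Remember that
$\Tr(a)\equiv na\pmod\fp$ for $a\in\CO_K$.

If $e=0$, then $R$ is an order in $K$ and $y\in\fp$. The form $\Tr(yab)/p$ is
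then integral on $\CO_K$, and $R$ is self-dual, so $R=\CO_K$. The dual of
$\CO_K$ is $y^{-1}\fp$. Hence $y$ has norm $p$.

If $e>0$, then $y\notin\fp$. Since $y$ divides $p$, it is a unit, of norm $1$.
By Proposition \ref{irrational} and Lemma \ref{rational}, $R$ is contained in
the ring of congruent pairs in $\CO_K\times\CO_L$, where $[L:\Qz]=e$. The trace
\eqref{trace} is integral on this ring, because $\Tr(y)+e=p$. So again $R$ is
equal to it.

It remains to determine $y=t+\epsilon\eta$, where $\epsilon=\pm1$. If $n=2$,
then $y=(u\pm\sqrt p)/2$ with $u\in\Zz$, and $u^2-p$ is $4$ or $4p$. This
gives $p=5$ and $u=3$ or $u=5$, as claimed. So let $n\ge3$, and put $j:=h-t$.
From $\Tr(y)=nt-\epsilon$ we get
\[ e=nj+1+\epsilon,\qquad\text{and hence}\qquad j\ge0 . \]

Assume that $j\ge1$. Then $L\ne\Qz$, so there is a $b\in B$ for which
$\psi(b)$ is irrational. By \eqref{periods},
$\Tr(\psi(b)\overline{\psi(b)})\ge p-(p-1)/e$. The number $y\varphi(b)^2$ is a
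totally positive algebraic integer, so its trace is at least $n$. These two
traces add up to $p\,\tau(bb^*)=p$. Hence $n\le(p-1)/e$, that is,
$nj+1+\epsilon\le h$. By Lemma \ref{appendix} of the appendix, $y$ is then not
a totally positive unit, a contradiction.

So $j=0$, and $y$ is a sum of $h/2$ conjugates of the totally positive number
$2+\epsilon(\zeta_p+\zeta_p^{-1})$. The geometric mean of the conjugates is
superadditive on totally positive numbers. If $\epsilon=1$, then $e=2$ and all
the numbers involved are units, so $1\ge h/2$. If $\epsilon=-1$, then $e=0$,
and we get
\[ p^{h/(p-1)}\ge\frac h2\,p^{2/(p-1)},\qquad\text{that is,}\qquad
   p^{h-2}\ge\Bigl(\frac h2\Bigr)^{nh}. \]
This is false for $h\ge6$, where $(h/2)^n\ge nh+1=p$, and for $h=4$, where
$4^n>p$. So $h=2$ in both cases. The last assertion holds because every
one-dimensional representation takes $*$ to complex conjugation.
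\end{proof}

\begin{prop}\label{rules}
The category $\CC$ has the fusion rules of $\CT_p$ or $\CB_p$, and some Galois
conjugate of $\CC$ is pseudo-unitary.
\end{prop}

\begin{proof}
Proposition \ref{rings} applies to $\CT_p$ and $\CB_p$ as well, and their
Grothendieck rings are the rings (i) and (ii). So $\Gr(\CC)$ is isomorphic to
one of these, compatibly with $\tau$ and $*$. The vectors of length one are
the basis elements and their negatives. The signs are fixed by positivity of
$\FP$, which is the unique character with the largest codegree. So the
isomorphism preserves the bases.

The rings $R^+$ and $R^-$ have the same rank, so they belong to the same case
of Proposition \ref{rings}. Hence $D$ is a Galois conjugate of $\FP(\CC)$.
\end{proof}

\subsection{The categories}

\begin{prop}\label{unique}
Let $p\ge5$. A pseudo-unitary fusion category $\CC$ with the fusion rules of
$\CT_p$ or of $\CB_p$ is tensor equivalent to that category.
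\end{prop}

\begin{proof}
By \ref{center} (4), the number $N$ for $\CC$ is a power of $p$.

First let $p\ge7$. Put $\ell=p$ for $\CT_p$ and $\ell=2p$ for $\CB_p$. The
category is generated by a self-dual simple object $V$ of dimension
$d=4\cos^2(\pi/\ell)-1>2$ such that $V\otimes V=\one\oplus V\oplus V'$ with
$V'$ a third simple object. By Lemma \ref{indicator}, the roots of unity
$\nu_2(V)$ and $\nu_3(V)$ are equal to $1$. So $V$ is symmetrically self-dual
and has a rotation invariant trivalent vertex. We normalize it so that the
bigon is $\id_V$.

The algebra $\End(V\otimes V)$ has the basis $\id,U,I$, where $U$ is the
cup-cap and $I$ the projection onto $V$. Rotation exchanges $\id$ with $U$,
and $I$ with a diagram $H$. Expand $H$ in the basis, rotate the expansion, and
compose it with $U$. This shows that one of
\[ H-I=\frac{U-\id}{d-1},\qquad H+I=\frac{U+\id}{d+1} \]
holds. The triangle is then $(d-2)/(d-1)$, respectively $-d/(d+1)$, times the
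vertex. Theorem A of \cite{MPS} says that the value is $(d-2)/(d-1)$ in every
nondegenerate trivalent category with at most three independent four-point
diagrams. We apply it to the category generated by the vertex, modulo its
negligible morphisms. As $d>2$, the first relation holds.

Together with the values of the loop, the tadpole and the bigon, this relation
is a presentation of the even part of the Temperley--Lieb category with loop
value $2\cos(\pi/\ell)$, up to direct sums and summands (\cite{FK};
\cite{MPS}, Section 4). So we get a pivotal functor from this even part to
$\CC$. The negligible morphisms are generated by a Jones--Wenzl projector of
trace zero \cite{GW}, so they factor through objects of dimension zero. Such
objects are sent to $0$, because dimensions in $\CC$ are positive. We obtain a
dominant tensor functor
\[ \CA:=\CC(\mathfrak{sl}_2,\ell-2)_{\rm ad}\longrightarrow\CC . \]
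If $\ell=p$, the dimensions agree and it is an equivalence. If $\ell=2p$, then
$\CC$ is the category of modules in $\CA$ over a connected separable
commutative algebra in $\CZ(\CA)$ (\cite{BN}, 6.1), of dimension
$\dim\CA/\dim\CC=2$. This algebra is $\one\oplus g$ for the unique nontrivial
invertible object $g$ of $\CA$. Two half-braidings of $g$ differ by a
character of the universal grading group of $\CA$, which is trivial. The
product $g\otimes g\to\one$ is nonzero, hence unique up to rescaling. So $\CC$
is unique.

For $\CT_5$ see \cite{O1}. For $\CB_5$ we follow \cite{O4}, Example 5.1.2. Let
$X,X'$ be the two Fibonacci objects and $\phi=(1+\sqrt5)/2$. We have
$\sum_EF(A_E)=\sum_YY\,Y^*=(2+X)(2+X')$, and
$F(A_\sigma)=(1+X)(1+X')$ for $\sigma\ne1$ by Lemma \ref{indicator}. So the
two objects $A_E$ with $f_E=5$, which have dimension $\phi^2$, lie over $1+X$
and $1+X'$. Let $\CA,\CA'\subseteq\CZ(\CC)$ consist of the objects lying over
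$\langle X\rangle$ and $\langle X'\rangle$. The restriction
$\CA\to\CZ(\langle X\rangle)$ is dominant, because the only object over $1+X$
with trivial twist generates $\CZ(\Fib)$. The same holds for $\CA'$. Further,
$\CA\cap\CA'$ is trivial, so $\dim\CA\dim\CA'\le\dim\CZ(\CC)$ (\cite{DGNO},
3.38). Hence both restrictions are equivalences. Thus $\langle X\rangle$ lifts
to $\CZ(\CC)$, and the tensor product is a tensor equivalence
$\langle X\rangle\boxtimes\langle X'\rangle\to\CC$.
\end{proof}

\begin{thm}\label{main}
Let $\CC$ be a fusion category over $\Cz$ whose global dimension $D$ has
degree $d$ and norm $p^a$, where $p$ is a prime and $0<a\le d$. Then $D=p$, or
$p=2d+1\ge5$ and one of the following holds.
\begin{enumerate}
\item $a=d-1$, and $\CC$ is a Galois conjugate of $\CT_p$.
\item $a=d$, and $\CC$ is a Galois conjugate of $\CB_p$.
\end{enumerate}
\end{thm}

\begin{proof}
By (c) we have $v_p(D)=a/d\le1$, so $D$ divides $p$. If $D$ is rational, then
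$D=p$. Otherwise use Propositions \ref{rules} and \ref{unique} and Example
\ref{examples}.
\end{proof}

\begin{rem}
Together with the main theorem of \cite{MSY}, this lists all fusion categories
whose global dimension divides a prime. In particular, a fusion category with
an irrational dimension of norm $p$ is a conjugate of $\Fib$, and one of norm
$p^2$ is a conjugate of $\Fib\boxtimes\Fib$ or of $\CT_7$.
\end{rem}

\section{Quadratic dimensions of odd norm}\label{quad}

\subsection{Self-dual objects}

In this section $\CC$ is pseudo-unitary, and $D$ is a quadratic irrationality
of odd norm. Let $K=\Qz(D)$, let $\ff$ be its discriminant, and write $x'$ for
the conjugate of $x\in K$ and $d_X$ for $\dim X$. We apply \ref{center} to
$\CD=\CC$. Then $N$ is odd, and $\ff$ is a square-free divisor of $N$.

The category $\CC$ is faithfully graded by an elementary abelian $2$-group,
the Galois group over $K$ of the field generated by the $d_X$ (\cite{GS},
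Section 2). The order of this group divides $D$, so it is trivial. Hence all
$d_X$ and all $f_E$ lie in $K$.

\begin{lem}\label{kappa}
The sum $\kappa$ of the self-dual simple objects of $\CC$ acts on each
irreducible representation $E$ of $\Gr(\CC)$ by $f_E/f_E'$. Moreover,
\begin{equation}\label{quadest}
\sum_E\Bigl(\frac1{f_E}-\frac1{f_E'}\Bigr)^2\le\frac2\ff .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{indicator}, for the first assertion we must show that $\sigma_2$
is nontrivial on $K$. Suppose it is trivial. Apply the same lemma to the
spherical category $\CZ(\CC)$, whose dimension has odd norm and whose
codegrees lie in $K$. It shows that $\one$ is the only self-dual simple object
of $\CZ(\CC)$. In a commutative fusion ring, the number of self-dual basis
elements is the number of real characters. But $\dim$ and its conjugate are
two real characters.

Let $A=A_\sigma$, where $\sigma$ is nontrivial on $K$. By (2) and (3), the
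vector $w=e_\one-e_A$ is fixed by $T$ and transforms under the $G_b$ by the
quadratic character of $K$. Since $(Sw)_{A_E}=1/f_E-1/f_E'$, the inequality
follows from Lemma \ref{estimate}.
\end{proof}

\begin{thm}\label{fifth}
If $\CC$ is pseudo-unitary and $D$ is quadratic of odd norm, then
$D\le D'^{\,5}$. In particular, the global dimensions of these categories and
of their Galois conjugates form a discrete set.
\end{thm}

\begin{proof}
Since $d_Xd_X'$ is a nonzero integer, $d_X^{-2}\le d_X'^{\,2}$. Lemma
\ref{kappa} and H\"older's inequality give
\[ \frac D{D'}=\sum_{X\cong X^*}d_X
   \le\Bigl(\sum_Xd_X^2\Bigr)^{3/4}\Bigl(\sum_Xd_X^{-2}\Bigr)^{1/4}
   \le D^{3/4}D'^{\,1/4}. \]
We also have $D'\le D$. So a bound on one of the two conjugates bounds both,
and leaves finitely many quadratic integers.
\end{proof}

\begin{rem}
At the end of Section 4 of \cite{O4}, Ostrik asks whether the conjugates of
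$\FP(\CC)$ are bounded below by an unbounded function of $\FP(\CC)$. The
theorem answers this for the present class.
\end{rem}

\subsection{The norm $p^2m$}

Let $G$ be a group of order $p$. The {\bf near-group} fusion rules of type
$G+p$ have one more basis element $\rho$, with $\rho^2=\sum_gg+p\rho$. The
{\bf Haagerup--Izumi} fusion rules have the basis $G\cup G\rho$, with
$g\rho=\rho g^{-1}$ and $\rho^2=1+\sum_gg\rho$.

\begin{thm}\label{psquare}
Let $p$ be an odd prime and $m>1$ a square-free integer prime to $p$. Let $\CC$
be a pseudo-unitary fusion category whose dimension is irrational and has norm
$p^2m$. Then one of the following holds.
\begin{enumerate}
\item $m=p+4$, and $\CC$ is a near-group category of type $\Zz/p\Zz+p$.
\item $m=p^2+4$, and $\CC$ has the Haagerup--Izumi fusion rules for
$\Zz/p\Zz$, or it has the same global dimension and a commutative Grothendieck
ring of rank $p+1$.
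\item $m=5$, and $\CC\simeq\Fib\boxtimes\Ve_{\Zz/p\Zz}^\omega$ for some
$\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
For a prime $\ell\mid m$ we have $v_\ell(D)=1/[\Qz(D):\Qz]$. By Theorem
\ref{half}, $D$ is quadratic and $\ell$ is odd. So we are in the situation of
this section, and $\ff$ is $m$ or $pm$. By (c), $p\sqrt m$ divides $D+D'$, so
$D+D'=pmt$ with a positive integer $t$. Then
\[ \frac1D+\frac1{D'}=\frac tp,\qquad
   \Bigl(\frac1{D'}-\frac1D\Bigr)^2=\frac{mt^2-4}{p^2m}. \]
By \eqref{quadest}, the second number is at most $1/\ff$.

\emph{Step 1: either we have equality, or we are in case} (3).
If $\ff=pm$, then $mt^2-4$ is $p$ times a square, so equality holds and
$mt^2=p+4$. Let $\ff=m$. Then $mt^2-4=s^2$ with $1\le s\le p$, and we must show
that $s=p$ outside case (3). We have $D=p\sqrt m\,\varepsilon$, where
$\varepsilon=(s+t\sqrt m)/2$ is a unit of norm $-1$.

Let $\CC_1$ be generated by the self-dual simple objects, and let $D_1$ be its
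dimension. Lemma \ref{indicator} for $\CC_1$ gives
$D_1/D_1'=\dim\kappa=\varepsilon^2$. So $D/D_1$ is a rational divisor of $D$,
and it is $1$ or $p$.

Assume that $D_1=D$. Then $\varepsilon^2$ is a simple eigenvalue of $\kappa$ by
the theorem of Perron--Frobenius. Its spectral projection is
$D^{-1}\sum_Xd_XX$, and is also $\prod_u(\kappa-u)/(\varepsilon^2-u)$, where
$u$ runs over the other eigenvalues (compare \cite{Li}, Section 3). So $D$
divides $\prod_u(\varepsilon^2-u)$, and a prime above $p$ divides some
$\varepsilon^2-u$. If $u=1$, then $p\mid s$. Otherwise $u=f_E/f_E'$ with $f_E$
irrational. By Lemma \ref{different} and (c), $f_E=p^i\sqrt m\,\varepsilon_E$
with $i\in\{0,1\}$ and a positive unit $\varepsilon_E$ of norm $-1$. So
$u=\varepsilon_E^2$, and $\varepsilon^{-1}\le\varepsilon_E<\varepsilon$.

Both $\varepsilon$ and $\varepsilon_E$ are odd powers of the fundamental unit.
Hence $\varepsilon/\varepsilon_E=w^2$ for a unit $w$ with
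$1<w\le\varepsilon$, and $\varepsilon^2-u$ is a unit times $(w+w')(w-w')$. So
$p$ divides one of the positive integers $w+w'$ and $(w-w')/\sqrt m$. If
$w=\varepsilon$, these are $s$ and $t\le s$. If $w<\varepsilon$, then
$\varepsilon\ge\phi^3$ and $w\le\varepsilon/\phi$, where $\phi=(1+\sqrt5)/2$.
Both integers are then at most $w+w^{-1}<\varepsilon-\varepsilon^{-1}=s$. In
all cases $p\le s$, so $s=p$.

Assume that $D_1=D/p$. Then \eqref{quadest} for $\CC_1$ gives $s=1$, so $m=5$
and $1/D_1+1/D_1'=1$. By \eqref{egypt}, $\CC_1$ has rank two, so it is $\Fib$.
The representations $E$ on which $\kappa$ acts by $\phi^2$ have codegree $D_1$
or $D$, and $\sum\dim E/f_E=1/D_1$ over them. One of them is $\FP$, so all have
codegree $D$. The corresponding $A_E$ are invertible and lie over $\one$, and
there are $p$ of them. They give a faithful $\Zz/p\Zz$-grading of $\CC$, with
trivial component $\Fib$. The Brauer--Picard group of $\Fib$ is trivial
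\cite{EM}, and $\CZ(\Fib)$ has no nontrivial invertible object. So the
classification of extensions (\cite{ENOM}, 1.3) gives case (3).

\emph{Step 2: the case of equality.}
Now $1/D'-1/D=1/\sqrt\ff$. By \eqref{quadest}, the codegrees of all
representations other than $\FP$ and its conjugate are rational, hence equal
to $p$. Their dimensions add up to $p-t$, and $\kappa$ acts on them by $1$.
Therefore
\[ \kappa=1+\Bigl(\frac1{D'}-\frac1D\Bigr)\sum_X(d_X-d_X')\,X . \]
So for $X\ne\one$ we have $d_X-d_X'=\sqrt\ff$ if $X$ is self-dual, and
$d_X=d_X'$ otherwise. Orthogonality gives $\sum_X(d_X-d_X')^2=D+D'$, so there
are exactly $pmt/\ff$ simple objects of irrational dimension. Since
$d_X\ge d_X'$ for all $X$, the others form a fusion subcategory $\CC_0$. Its
dimension is an integer dividing $D$. So $\CC_0$ is trivial, or pointed of
order $p$ (\cite{ENO}, 8.30).

Let $\ff=pm$. By Lemma \ref{rational}, $\Gr(\CC)$ is commutative and $p-t$
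divides $p-1$. So $t=1$ or $t\ge(p+1)/2$, and $mt^2=p+4$ forces $t=1$. Then
$\CC$ has rank $p+1$ and only one simple object $\rho$ of irrational dimension.
So $\rho^2=\sum_gg+k\rho$ with $k^2+4p=\ff$, that is, $k=p$. This is case (1).

Let $\ff=m$. There are $1+pt$ self-dual simple objects. Their number is the
trace of duality on $\Gr(\CC)$, which is at most $\sum_E\dim E=2+p-t$. So $t=1$
and $m=p^2+4$. If $\CC_0$ is trivial, then the rank is $p+1=\sum_E\dim E$, and
$\Gr(\CC)$ is commutative. Otherwise consider the numbers $d_X+d_X'$ for the
$p$ simple objects outside $\CC_0$. Their sum is $(D-D')/\sqrt m=p^2$, and the
sum of their squares is $D+D'-4p=p^3$. So all of them equal $p$, and
$d_X^2=1+pd_X$. Thus $X\otimes X^*$ contains only one invertible object, and
these $p$ objects form one free orbit $G\rho$. They are self-dual, so
$g\rho=\rho g^{-1}$. Then $\rho^2$ commutes with every $g$, so the multiplicity
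of $h\rho$ in $\rho^2$ is unchanged under $h\mapsto g^2h$. As $p$ is odd,
$\rho^2=1+\sum_gg\rho$. This is case (2).
\end{proof}

\begin{rem}\label{short}
Conjecture 6.1 of \cite{MSY} predicts this list for all spherical categories
and all primes, together with two more categories for $m=1$. Theorem
\ref{main} settles $m=1$ completely. For $m>1$ three points remain unproved:
the prime $p=2$, the categories without a pseudo-unitary conjugate, and the
assertion that the commutative category in case (2) is Morita equivalent to a
Haagerup--Izumi category.
\end{rem}

\section{Open questions}\label{open}

The proof of Proposition \ref{irrational} depends on the integrality of $p/f$,
and that of Theorem \ref{fifth} on the prime $2$ being invertible modulo $N$.
This suggests the following questions.

\begin{enumerate}
\item Which numbers greater than $1$ occur as $v_p(D)$? Is there a gap above
$1$? This is related to Question 6.7 of \cite{MSY}.
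\item Which ramification indices $e$ occur in Theorem \ref{half}, apart from
$1$, $2$ and $(p-1)/2$? The Extended Haagerup categories have $e=3$ for
$p=13$.
\item In case (2) of Theorem \ref{psquare}, is the object $\one\oplus A_\sigma$
of the center always a commutative separable algebra?
\item Is there a bound as in Theorem \ref{fifth} for even norms, or for
dimensions of higher degree?
\end{enumerate}

\section{Appendix}

\subsection{Translates of Gaussian periods}

The following lemma was used in the proof of Proposition \ref{rings}.

\begin{lem}\label{appendix}
Let $p=nh+1$ be a prime, with $n\ge3$ and $h$ even, and let $\eta$ be a
Gaussian period of degree $n$. Let $j\ge1$ and $\epsilon=\pm1$ satisfy
$nj+1+\epsilon\le h$. Then $y=h-j+\epsilon\eta$ is not a totally positive unit.
\end{lem}

\begin{proof}
Suppose it is. Let $y_i=h-j+\epsilon\eta_i$ be its conjugates. One of them, say
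$y_1$, is less than $1$, so $|\eta_1|>h-j-1>0$. By \eqref{periods},
$\sum_i\eta_i^2=p-h$. Hence
\[ g(h):=h^2-(2j+n+1)h+j^2+2j=(h-j-1)^2-(p-h)<0 . \]
The polynomial $g$ increases for $h\ge nj$, and
\[ g(nj)=j(n-1)\bigl(j(n-1)-(n+2)\bigr). \]
So $j=1$, or $j=2$ and $n=3$. Note also that for $\epsilon=-1$ we have
$y\equiv-j$ modulo $1-\zeta_p$, so that taking the norm gives
\begin{equation}\label{normcong}
(-j)^n\equiv1\pmod p .
\end{equation}

If $j=2$ and $n=3$, then $g(h)=h^2-8h+8$. This forces $h=6$, $\epsilon=-1$ and
$p=19$, which contradicts \eqref{normcong}.

If $j=1$, then $g(h)=h^2-(n+3)h+3$, so $h\le n+2$. For $h=n+2$ the number $p$
would be a square. So $h\le n+1$ and $\epsilon=-1$. By \eqref{normcong}, $n$ is
even, and so is $h$. Therefore $h=n\ge4$, $p=n^2+1$ and $y_i=n-1-\eta_i$.
Expressing $\eta_1$ by Gauss sums, we get
\[ \eta_1\le\frac{(n-1)\sqrt p-1}n<n-1-\frac1{2n},\qquad\text{so}\qquad
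   y_1>\frac1{2n}. \]
From $\eta_1>n-2$ we get $\sum_{i\ge2}\eta_i<1-n$ and
$\sum_{i\ge2}\eta_i^2<3(n-1)$. Hence $\sum_{i\ge2}(\eta_i+1)^2<2(n-1)$, and
$y_i>n-\sqrt{2(n-1)}>1$ for $i\ge2$. Finally,
\[ \prod_{i\ge2}y_i\ge1+\sum_{i\ge2}(y_i-1)>1+(n-1)^2\ge2n . \]
So the norm of $y$ is greater than $1$, a contradiction.
\end{proof}

\end{document}
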